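\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Conformal blocks from lattices and the nef cone of $\Mb_{0,n}$]{Conformal blocks from lattices\\ and the nef cone of $\Mb_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H10, 17B69 (primary), 14C20, 11H55, 05C21 (secondary)}
\keywords{Lattice vertex algebras, sheaves of coinvariants, nef divisors on moduli of curves, minimum cuts}

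\begin{abstract}
We prove that every line bundle on the moduli space of stable $n$-pointed rational curves is the sheaf of coinvariants of $n$ simple modules over a lattice vertex operator algebra. Globally generated sheaves of coinvariants therefore span a dense subcone of the nef cone, and define every contraction of this space. We determine which line bundles can be so realized with the lowest weight vectors as generators, and show that the minimum cuts of any network give such a bundle. For each nef line bundle, the same data can be made to give nef divisors in all genera.
\end{abstract}

\maketitle

Representation theory is a rich source of positive classes on moduli of curves. Fakhruddin \cite{fakhr} showed that the bundles of coinvariants of an affine Lie algebra are globally generated on $\Mb_{0,n}$, and asked how much of the nef cone their first Chern classes cover. Damiolini, Gibney, and Tarasca \cite{DGT1} attached a sheaf of coinvariants $\VV_g(V;M^\bullet)$ on $\Mb_{g,n}$ to modules $M^1,\dots,M^n$ over a general vertex operator algebra $V$, and predicted that this larger supply would bear on birational geometry. Their positivity has since been examined in \cite{DG,Choi,Cha,CL}. Some of these sheaves are globally generated, and some are not even nef.

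We determine the size of this supply for line bundles in genus zero: all of them occur. Only the algebras $V_L$ of positive definite even lattices $L$ are needed, and these are unitary, rational, and $C_2$-cofinite.

Fakhruddin's bundles are generated by the lowest weight spaces $M^i_0$, through the map
\begin{equation}\label{ev}
\textstyle\left(\bigotimes_{i=1}^n M^i_0\right)\otimes\mathcal{O}_{\Mb_{0,n}}\longrightarrow \VV_0(V;M^\bullet),
\end{equation}
which exists for any $V$ \cite{DG}. We also find the exact reach of this mechanism for lattices. Call a line bundle on $\Mb_{0,n}$ \textit{boundary generated} if it is generated by global sections which have no zeros on the open part $\mathcal{M}_{0,n}$. We prove:

\begin{thm*}
Let $n\geq 4$, and let $\mathcal{L}$ be a line bundle on $\Mb_{0,n}$.
\begin{enumerate}[(i)]
\item There are a positive definite even lattice $L$, of rank $(n-1)(2^{n-1}-1)$, and simple $V_L$-modules $M^1,\dots,M^n$ such that $\mathcal{L}\cong\VV_0(V_L;M^\bullet)$.\smallskip

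\item The bundle $\mathcal{L}$ has such a realization, by a lattice of some rank, with \eqref{ev} surjective if and only if it is boundary generated.\smallskip

\item Let $G$ be a finite multigraph with distinct marked vertices $1,\dots,n$, and let $S(I)$ be the least number of edges whose removal separates the marked vertices in $I$ from the other marked vertices. Then the line bundle of class $\sum_I S(I)\,\delta_I-\sum_{i} S(\{i\})\,\psi_i$ satisfies the conditions in (ii). In particular, it is base point free.\smallskip

\item If $\mathcal{L}$ is nef, then it has a realization as in (i), by a lattice of some rank, for which $c_1(\VV_g(V_L;M^\bullet))$ is nef on $\Mb_{g,n}$ for every $g\geq 0$.
\end{enumerate}
\end{thm*}

The classes $\psi_i$ and $\delta_I$ are recalled in \S\ref{Div}, and the four parts are proved in \S\S\ref{Lattices}--\ref{Genus}, one in each section. Part \textit{(i)} answers the analogue of Fakhruddin's question for vertex operator algebras:

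\begin{cor*}
The nef cone of $\Mb_{0,n}$ is the closure of the cone spanned by the globally generated line bundles of coinvariants of lattice vertex operator algebras. Every morphism $f\colon\Mb_{0,n}\to Y$ to a projective variety with $f_*\mathcal{O}=\mathcal{O}_Y$ is defined by the complete linear system of such a bundle.
\end{cor*}

\subsection{Overview}
Simple $V_L$-modules correspond to cosets in $L^*/L$, and the conformal dimension of a module is half the minimal norm in its coset. For cosets $\lambda_1,\dots,\lambda_n$ with sum zero, the coinvariants in genus zero form a line bundle whose class records the conformal dimensions of all the partial sums $\sum_{i\in I}\lambda_i$. Part \textit{(i)} thus asks for a lattice in which exponentially many coset minima take prescribed values.

Two facts make this possible. Quadratic functions of $I$ give the zero class, so we may add a large multiple of $|I|\,|I^c|$ to the prescribed values. Moreover, every function of the partition $\{I,I^c\}$ is a minimum of quadratic functions. We glue one lattice for each of these quadratic functions, and the added term ensures that the gluing creates no shorter vectors (Proposition~\ref{Glue}).

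The Ward identities show that the sections given by lowest weight vectors are spanned by monomials in the differences of the marked points. This yields a criterion for the surjectivity of \eqref{ev} in terms of minimal vectors and trees (Proposition~\ref{Criterion}). For a network, the required data come from a theorem on edge-disjoint paths.

\subsection{Future directions}
The Theorem falls short of describing the nef cone. Part \textit{(i)} does not decide which bundles are nef. It shows instead that a nefness criterion valid for all coinvariants would already be such a description. The bundles in \textit{(ii)} span a polyhedral cone which has appeared before in toric terms (\S\ref{Prior}). We do not know whether other rational vertex operator algebras reach the whole ample cone with \eqref{ev} surjective. In positive genus we produce nef divisors, but do not determine the cone spanned by all coinvariants.

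\section{Background}\label{Background}

In \S\ref{Div} we express divisors on $\Mb_{0,n}$ through functions on partitions, in \S\ref{LatticeVOA} we recall lattice vertex operator algebras, and in \S\ref{Coinv} we state the facts about coinvariants that we use. The ground field is $\mathbb{C}$, and $n\geq 4$.

\subsection{Divisors on $\Mb_{0,n}$}\label{Div}
A \textit{split} is an unordered partition $\{I,I^c\}$ of $[n]=\{1,\dots,n\}$ into two nonempty sets, and we denote it by either part. It is \textit{inner} if both parts have at least two elements. The inner splits index the boundary divisors $\delta_I$, and $\psi_i$ is the cotangent class at the $i$-th point. For a $\QQ$-valued function $b$ on splits, set
\[
D(b):=\sum_{i=1}^n b(\{i\})\,\psi_i-\sum_{I \text{ inner}} b(I)\,\delta_I .
\]

By \cite{Keel}, the group $\Pic(\Mb_{0,n})=H^2(\Mb_{0,n},\ZZ)$ is free abelian. It is generated by the $\delta_I$, subject only to the relations
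\begin{equation}\label{KeelRel}
\sum_{i,j\in I,\;k,l\notin I}\delta_I=\sum_{i,k\in I,\;j,l\notin I}\delta_I,\qquad i,j,k,l \text{ distinct}.
\end{equation}
We also use the standard relation
\begin{equation}\label{PsiRel}
\psi_i+\psi_j=\sum_{i\in I,\;j\notin I}\delta_I,\qquad i\neq j.
\end{equation}

By a \textit{tree} we mean a trivalent tree with leaves $[n]$. We identify a tree $T$ with the set of splits cut out by its edges, including the splits $\{i\}$. It determines a point $x_T\in\Mb_{0,n}$, which lies on $\delta_I$ exactly when $I\in T$. For any $x\in\Mb_{0,n}$, the splits $I$ with $x\in\delta_I$ lie in a common tree. In particular, every split lies in some tree.

\subsubsection{Quadratic forms}
Let $\Lambda:=\ZZ^n/\ZZ(1,\dots,1)$, and let $e_I\in\Lambda$ be the class of the indicator vector of $I$, so that $e_{I^c}=-e_I$. Every $\QQ$-valued quadratic form on $\Lambda$ can be written uniquely as
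\begin{equation}\label{w}
p(x)=\sum_{i<j}w_{ij}\,(x_i-x_j)^2,\qquad w_{ij}\in\QQ,
\end{equation}
since these $\binom n2$ squares are linearly independent. It defines a function $p(I):=p(e_I)$ on splits, equal to the sum of the $w_{ij}$ over the pairs separated by $I$. We call $p$ \textit{integral} if $p(\Lambda)\subset\ZZ$. Positivity is not required.

\begin{lemma}\label{Kernel}
One has $D(p)=0$ for every quadratic form $p$. Conversely, an integer-valued function $b$ on splits with $D(b)=0$ comes from an integral quadratic form.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{PsiRel} and \eqref{w}. For the second, note that for distinct $i,j,k$, the form $(x_i-x_j)(x_i-x_k)$ takes the value $1$ on $\{i\}$ and $0$ on the other singletons. After subtracting multiples of these forms, we may assume that $b$ vanishes on singletons. Then $\sum b(I)\delta_I$ is an integer combination of the relations \eqref{KeelRel}. Finally, the form $(x_i-x_l)(x_j-x_k)$ takes the value $1$ on the splits on the left of \eqref{KeelRel}, the value $-1$ on those on the right, and $0$ on all others.
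\end{proof}

The next lemma is a version of a criterion found in \cite{GM,Fed}.

\begin{lemma}\label{Trees}
Let $b$ be an integer-valued function on splits. The line bundle of class $D(b)$ is boundary generated if and only if for every tree $T$ there is an integral quadratic form $p_T$ with
\begin{equation}\label{pT}
p_T(I)\geq b(I)\ \text{ for all splits } I,\qquad p_T(I)=b(I)\ \text{ for } I\in T.
\end{equation}
\end{lemma}

\begin{proof}
Given $p_T$, the divisor $E_T:=\sum_{I\text{ inner}}(p_T(I)-b(I))\,\delta_I$ is effective, and its class is $D(b)-D(p_T)=D(b)$. It misses every point whose splits lie in $T$. Hence the $E_T$ have no common point.

Conversely, suppose that some section is nonzero at $x_T$ and has no zeros on $\mathcal{M}_{0,n}$. Its divisor is $\sum m(I)\delta_I$, where $m\geq0$ and $m$ vanishes on the inner splits of $T$. Put $m(\{i\})=0$. Then $D(b+m)=0$, so by Lemma~\ref{Kernel} the function $b+m$ comes from an integral form, which satisfies \eqref{pT}.
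\end{proof}

\subsection{Lattice vertex operator algebras}\label{LatticeVOA}
Let $L$ be a positive definite even lattice with dual $L^*$, and write $q(\mu)=\frac12(\mu,\mu)$. The vertex operator algebra $V_L$ has central charge $\rank L$. It is simple, self-contragredient, of CFT-type, rational, $C_2$-cofinite, and unitary \cite{FLM,Dong,DLM1,DLM2,DLin}.

The simple $V_L$-modules $V_\lambda$ are indexed by the cosets $\lambda\in L^*/L$ \cite{Dong}. The contragredient of $V_\lambda$ is $V_{-\lambda}$, and the fusion rules are given by addition in $L^*/L$ \cite{DL}. The module $V_\lambda$ is a direct sum of Fock spaces, one for each $\mu\in\lambda$. The Fock space of $\mu$ is generated from a vector $e^\mu$ by the operators $h(-k)$, for $h\in L\otimes\mathbb{C}$ and $k\geq1$, and $h(0)$ acts on it as $(h,\mu)$. The vector $e^\mu$ has weight $q(\mu)$, so $V_\lambda$ has conformal dimension
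\[
a(\lambda):=\min_{\mu\in\lambda}q(\mu).
\]
Call $\mu\in\lambda$ \textit{minimal} if $q(\mu)=a(\lambda)$. The $e^\mu$ with $\mu$ minimal form a basis of the lowest weight space.

The vectors $h(-1)|0\rangle$ and $e^\alpha$, for $\alpha\in L$, are primary, of weights $1$ and $q(\alpha)$. Moreover,
\begin{equation}\label{VO}
Y(e^\alpha,t)\,e^\nu=\epsilon(\alpha,\nu)\,t^{(\alpha,\nu)}\left(e^{\nu+\alpha}+O(t)\right),\qquad \nu\in L^*,
\end{equation}
for some nonzero constants $\epsilon(\alpha,\nu)$.

\subsection{Sheaves of coinvariants}\label{Coinv}
Fix $\lambda_1,\dots,\lambda_n\in L^*/L$ with sum zero. Put $M^i=V_{\lambda_i}$ and $\VV_g=\VV_g(V_L;M^\bullet)$. For $I\subset[n]$, write
\[
\lambda_I:=\sum_{i\in I}\lambda_i,\qquad a(I):=a(\lambda_I).
\]
Thus $a(I)=a(I^c)$ and $a(\emptyset)=0$.

By the vector bundle and factorization theorems of \cite{DGT2}, together with the fusion rules, $\VV_g$ is locally free of rank $|L^*/L|^g$. The formula of \cite{DGT3} for the first Chern class becomes
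\begin{equation}\label{c1}
\frac{c_1(\VV_g)}{\rank\VV_g}=\frac{\rank L}{2}\,\lambda_{\mathrm{Hodge}}+\sum_{i=1}^n a(\{i\})\,\psi_i-\bar a\,\delta_{\mathrm{irr}}-\sum a(I)\,\delta_{h,I}
\end{equation}
in $H^2(\Mb_{g,n},\QQ)$. Here $\lambda_{\mathrm{Hodge}}$ is the first Chern class of the Hodge bundle, $\bar a$ is the average of $a(\lambda)$ over $L^*/L$, and the last sum contains each separating boundary divisor once. In genus zero, $\VV_0$ is a line bundle and
\begin{equation}\label{c10}
c_1(\VV_0)=D(a).
\end{equation}
Since $\Pic(\Mb_{0,n})$ embeds in $H^2(\Mb_{0,n},\QQ)$, this determines $\VV_0$ up to isomorphism.

\subsubsection{Ward identities}\label{Ward}
Let $z_1,\dots,z_n$ be distinct points of $\mathbb{C}\subset\mathbb{P}^1$, with local coordinates $x-z_i$. The fiber of $\VV_0$ at this pointed curve is a quotient of $\bigotimes_i M^i$. Let $A\in V_L$ be primary of weight $d$, and let $f$ be a rational function which is regular on $\mathbb{C}\setminus\{z_1,\dots,z_n\}$ and is $O(x^{2d-2})$ at infinity. By the definition of coinvariants \cite{bzf,DGT1}, the image of the operator
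\[
\sum_{i=1}^n \mathrm{id}\otimes\cdots\otimes\mathrm{Res}_{t=0}\,f(z_i+t)\,Y^{M^i}(A,t)\,dt\otimes\cdots\otimes\mathrm{id}
\]
is zero in this quotient.

\section{Lattices with prescribed conformal dimensions}\label{Lattices}

Here we construct the lattices used in the rest of the paper, and deduce part \textit{(i)} of the Theorem and the Corollary. For vectors $\mu_1,\dots,\mu_n$, we write $\mu_I=\sum_{i\in I}\mu_i$.

\begin{proposition}\label{Glue}
Let $p_1,\dots,p_s$ be integral quadratic forms on $\Lambda$. For every sufficiently large integer $R$, there are a positive definite even lattice $L$ of rank $s(n-1)$ and cosets $\lambda_1,\dots,\lambda_n\in L^*/L$ with sum zero, such that for every split $I$,
\begin{equation}\label{aI}
a(I)=\min_{t}\,p_t(I)+R\,|I|\,|I^c|.
\end{equation}
Moreover, for each $t$ there are vectors $\mu^t_i\in\lambda_i$ with sum zero and with $q(\mu^t_I)=p_t(I)+R\,|I|\,|I^c|$ for all splits $I$.
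\end{proposition}

\begin{proof}
Write each $p_t$ as in \eqref{w}, with coefficients $w^t_{ij}$. Choose $W>0$ with $|w^t_{ij}|\leq W$ for all $i,j,t$, and let $R\geq n^2W$. For $x=(x^1,\dots,x^s)$ in $N:=\Lambda^{\oplus s}$, define
\[
Q(x):=\sum_{t}\sum_{i<j}(x^t_i-x^t_j)^2,\qquad q(x):=R\,Q(x)+\sum_t p_t(x^t).
\]
The form $q$ is integer-valued, and
\begin{equation}\label{Sandwich}
(R-W)\,Q\leq q\leq (R+W)\,Q.
\end{equation}
Since $Q$ is positive definite, the pairing $(x,y)=q(x+y)-q(x)-q(y)$ makes $N$ a positive definite even lattice. Let $\sigma\colon N\to\Lambda$ be the map $x\mapsto\sum_t x^t$, and set
\[
L:=\sigma^{-1}(3\Lambda),\qquad \lambda_i:=\sigma^{-1}(e_{\{i\}}+3\Lambda).
\]
Then $L$ has finite index in $N$, and $L\subset N\subset L^*$. The $\lambda_i$ are cosets of $L$ with $\lambda_I=\sigma^{-1}(e_I+3\Lambda)$. Their sum is zero because $e_{[n]}=0$.

Let $\mu^t_i\in\lambda_i$ be the vector with $t$-th component $e_{\{i\}}$ and all other components zero. For fixed $t$ these vectors sum to zero, and $q(\mu^t_I)$ has the stated value. Fix a split $I$ and put $m=|I|\,|I^c|$. To prove \eqref{aI}, we show that every minimal vector of $\lambda_I$ is one of $\mu^1_I,\dots,\mu^s_I$.

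Let $x\in\lambda_I$. For each of the $m$ pairs with $i\in I$ and $j\notin I$, we have
\begin{equation}\label{mod3}
\sum_t(x^t_i-x^t_j)\equiv1\pmod 3.
\end{equation}
Each such pair therefore contributes at least $1$ to $Q(x)$, and $Q(x)\geq m$.

Suppose that $Q(x)=m$. Then the pairs not separated by $I$ contribute nothing, so $x^t=c_te_I$ for some integers $c_t$, and $\sum_tc_t^2=1$. By \eqref{mod3}, the one nonzero $c_t$ equals $1$. Hence $x=\mu^t_I$.

Suppose instead that $Q(x)\geq m+1$. Since $2m+1<n^2$, we have $R>(2m+1)W$. By \eqref{Sandwich},
\[
q(x)\geq(R-W)(m+1)>(R+W)\,m\geq q(\mu^1_I),
\]
so $x$ is not minimal.
\end{proof}

\begin{lemma}\label{Min}
Every integer-valued function $b$ on splits is the minimum of $2^{n-1}-1$ integral quadratic forms.
\end{lemma}

\begin{proof}
Let $B=\max|b|$. For each of the $2^{n-1}-1$ splits $I$, define a form $p_I$ by \eqref{w} as follows. Give the coefficient $2B$ to every pair not separated by $I$, the coefficient $b(I)$ to one pair separated by $I$, and the coefficient $0$ to the remaining pairs. Then $p_I(I)=b(I)$. Any other split $J$ separates some pair which $I$ does not separate, so $p_I(J)\geq 2B-B\geq b(J)$. Hence $b=\min_I p_I$.
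\end{proof}

\begin{proof}[Proof of part (i) of the Theorem]
The boundary divisors generate the Picard group, so $c_1(\mathcal{L})=D(b)$ for an integer-valued $b$. Apply Proposition~\ref{Glue} to the forms of Lemma~\ref{Min}. We obtain a lattice of the stated rank with
\begin{equation}\label{ab}
a(I)=b(I)+R\,|I|\,|I^c|.
\end{equation}
The function $|I|\,|I^c|$ comes from the quadratic form $\sum_{i<j}(x_i-x_j)^2$. By Lemma~\ref{Kernel} we have $D(a)=D(b)$, and \eqref{c10} gives $\VV_0\cong\mathcal{L}$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Globally generated line bundles are nef, and the nef cone is the closure of the cone spanned by the very ample ones. Each of these is a sheaf of coinvariants by part \textit{(i)}. Given $f$, apply part \textit{(i)} to $f^*\mathcal{A}$, with $\mathcal{A}$ very ample on $Y$. Since $H^0(f^*\mathcal{A})=H^0(\mathcal{A})$, the complete linear system of $f^*\mathcal{A}$ defines $f$, followed by an embedding of $Y$.
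\end{proof}

\section{Generation by lowest weight vectors}\label{Lowest}

In this section $L$ and $\lambda_1,\dots,\lambda_n$ are arbitrary, as in \S\ref{Coinv}. We decide when \eqref{ev} is surjective, and then prove part \textit{(ii)} of the Theorem.

A \textit{neutral tuple} is a tuple $\mu=(\mu_1,\dots,\mu_n)$ with $\mu_i\in\lambda_i$ and $\sum_i\mu_i=0$. We write $e^\mu=e^{\mu_1}\otimes\cdots\otimes e^{\mu_n}$.

\begin{proposition}\label{Criterion}
The map \eqref{ev} is surjective if and only if for every tree $T$ there is a neutral tuple $\mu$ such that $\mu_I$ is minimal in $\lambda_I$ for all $I\in T$.
\end{proposition}

We begin on smooth curves. The following lemma is the classical formula for correlation functions of lattice vertex operators \cite{FLM,DL}. We derive it directly from \S\ref{Ward}.

\begin{lemma}\label{Monomial}
Consider the fiber of $\VV_0$ at $(\mathbb{P}^1;z_1,\dots,z_n)$, and let $\mu_i\in\lambda_i$. The class $[e^\mu]$ is nonzero if and only if $\mu$ is neutral. For neutral $\mu$ and $\mu'$, there is a nonzero constant $\gamma$, independent of the $z_i$, with
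\begin{equation}\label{Ratio}
[e^\mu]=\gamma\prod_{k<l}(z_k-z_l)^{(\mu_k,\mu_l)-(\mu'_k,\mu'_l)}\,[e^{\mu'}].
\end{equation}
\end{lemma}

\begin{proof}
Take $A=h(-1)|0\rangle$ in \S\ref{Ward}. The choice $f=1$ gives $(h,\sum_i\mu_i)\,[e^\mu]=0$ for all $h$, so $[e^\mu]=0$ unless $\mu$ is neutral. The choice $f=(x-z_i)^{-k}$ replaces $h(-k)$ in the $i$-th factor by operators $h(l)$, with $l\geq0$, in the other factors. This lowers the total weight. By induction, the classes $[e^\mu]$ with $\mu$ neutral span the fiber. The fiber is one-dimensional, so one of these classes is nonzero, and it remains only to prove \eqref{Ratio}.

Any two neutral tuples are joined by a chain of neutral tuples in which consecutive members differ in just two positions. Formula \eqref{Ratio} is multiplicative along such a chain. We may therefore assume that $\mu$ and $\mu'$ arise from a tuple $\nu$ by adding some $\alpha\in L$ in positions $i$ and $j$ respectively, where $i\neq j$ and $\sum_k\nu_k=-\alpha$. Take $A=e^\alpha$ and
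\[
f(x)=\frac{1}{(x-z_i)(x-z_j)}\prod_{k=1}^n(x-z_k)^{-(\alpha,\nu_k)}.
\]
The degree of $f$ is $(\alpha,\alpha)-2=2q(\alpha)-2$, as \S\ref{Ward} requires. Apply the resulting operator to $e^\nu$. By \eqref{VO}, only $z_i$ and $z_j$ contribute residues. After cancelling the factor $(z_i-z_j)^{-1}$, we find
\[
\epsilon(\alpha,\nu_i)\prod_{k\neq i}(z_i-z_k)^{-(\alpha,\nu_k)}\,[e^\mu]
=\epsilon(\alpha,\nu_j)\prod_{k\neq j}(z_j-z_k)^{-(\alpha,\nu_k)}\,[e^{\mu'}].
\]
This is \eqref{Ratio}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Criterion}]
Let $X$ be the finite set of neutral tuples whose entries are all minimal. Each $\mu\in X$ gives a global section $s_\mu$ of $\VV_0$ through \eqref{ev}. By Lemma~\ref{Monomial}, these sections generate the image of \eqref{ev} and have no zeros on $\mathcal{M}_{0,n}$. If $X$ is empty, both conditions in the statement fail, since every tree contains the splits $\{i\}$. So assume that $X$ is nonempty.

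For $\mu\in X$, consider the effective divisor
\[
E_\mu:=\sum_{I\text{ inner}}\left(q(\mu_I)-a(I)\right)\delta_I .
\]
Its coefficients are integers, because $q$ is constant modulo $\ZZ$ on each coset. The function $I\mapsto q(\mu_I)$ comes from the quadratic form $x\mapsto q(\sum_ix_i\mu_i)$ on $\Lambda$, and it agrees with $a$ on singletons. By Lemma~\ref{Kernel} and \eqref{c10}, the class of $E_\mu$ is $c_1(\VV_0)$.

Let $\mu,\mu'\in X$, and let $m_{kl}$ be the exponents in \eqref{Ratio}. They satisfy
\[
\sum_{l\neq k}m_{kl}=2q(\mu'_k)-2q(\mu_k)=0,
\]
so the monomial in \eqref{Ratio} is a function on $\mathcal{M}_{0,n}$. A curve transverse to $\delta_I$ at a general point is given by $z_k=u\,y_k$ for $k\in I$, with $u\to0$ and the other points fixed. The order of the monomial along $\delta_I$ is therefore
\[
\sum_{k<l,\ k,l\in I}m_{kl}=q(\mu_I)-q(\mu'_I).
\]
Thus $\dv(s_\mu)-\dv(s_{\mu'})=E_\mu-E_{\mu'}$. We conclude that
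\[
F:=\dv(s_\mu)-E_\mu
\]
is independent of $\mu\in X$, and is linearly equivalent to zero.

If the divisors $\dv(s_\mu)$ have no common point, then they have no common component, and so $F\leq0$. If the divisors $E_\mu$ have no common point, then likewise $F\geq0$. In either case $F=0$, as $\Mb_{0,n}$ is projective. Hence \eqref{ev} is surjective if and only if the $E_\mu$ have no common point. By \S\ref{Div}, this holds if and only if each point $x_T$ is missed by some $E_\mu$, which is the stated condition.
\end{proof}

\begin{proof}[Proof of part (ii) of the Theorem]
Suppose that $\mathcal{L}\cong\VV_0(V_L;M^\bullet)$ and that \eqref{ev} is surjective. The sheaf is nonzero, so the cosets sum to zero by the fusion rules. The sections $s_\mu$ then show that $\mathcal{L}$ is boundary generated.

Conversely, let $\mathcal{L}$ be boundary generated, with $c_1(\mathcal{L})=D(b)$ for an integer-valued $b$. Choose forms $p_T$ as in Lemma~\ref{Trees}. Every split lies in a tree, so $b=\min_Tp_T$. Proposition~\ref{Glue}, applied to these forms, gives a lattice satisfying \eqref{ab}, and hence $\VV_0\cong\mathcal{L}$. For $I\in T$, we have
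\[
q(\mu^T_I)=p_T(I)+R\,|I|\,|I^c|=a(I).
\]
The neutral tuples $\mu^T$ thus satisfy the condition of Proposition~\ref{Criterion}.
\end{proof}

\subsection{Prior work on global generation}\label{Prior}
Surjectivity of \eqref{ev} for affine Lie algebras at positive integral level is due to Fakhruddin \cite{fakhr}. Damiolini and Gibney \cite{DG} extended it to vertex operator algebras strongly generated in degree one. Examples from lattices appear in \cite{DGT3,DG}, including bundles which are not nef. Virasoro and parafermion algebras are treated in \cite{Choi} and \cite{Cha}, and global generation is studied further in \cite{CL}.

The cone spanned by the boundary generated bundles is the intersection, over all trees $T$, of the cones spanned by the $\delta_I$ with $I\notin T$. It is the lower bound for the nef cone obtained by Gibney and Maclagan \cite{GM} from a toric embedding of $\Mb_{0,n}$. Fedorchuk \cite{Fed} used weighted complete graphs and quadratic forms to prove semiampleness by means of boundary divisors, and the language of \S\ref{Div} is modeled on his. What part \textit{(ii)} adds is that this cone is exactly the one which lowest weight vectors produce from lattices.

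The form $\sum_{i<j}(x_i-x_j)^2$ makes $\Lambda$ a rescaled copy of $A_{n-1}^*$. The estimate in Proposition~\ref{Glue} adapts the classical argument that the $e_I$ are the Voronoi vectors of this lattice \cite{CS}.

\section{Base point free divisors from networks}\label{Networks}

Here we prove part \textit{(iii)} of the Theorem. The input is the locking theorem of Karzanov and Lomonosov. Two splits $I$ and $J$ \textit{cross} if the four sets $I\cap J$, $I\cap J^c$, $I^c\cap J$, and $I^c\cap J^c$ are all nonempty.

\begin{theorem}[{\cite{KL}, see also \cite{FKS}}]\label{Lock}
Let $G$ be a finite multigraph with distinct marked vertices $1,\dots,n$, in which every unmarked vertex has even degree. Let $\mathcal{F}$ be a family of splits containing no three pairwise crossing members. Then there is a collection of edge-disjoint paths in $G$, each joining two distinct marked vertices, such that for every $I\in\mathcal{F}$, exactly $S(I)$ of the paths join $I$ to $I^c$.
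\end{theorem}

\begin{proof}[Proof of part (iii) of the Theorem]
The class in question is $D(-S)$. Fix a tree $T$. No two of its splits cross. Double every edge of $G$, so that all degrees become even and $S$ is replaced by $2S$. Apply Theorem~\ref{Lock} to the doubled graph with $\mathcal{F}=T$, and let $m_{ij}$ be the number of paths joining $i$ to $j$. Set
\[
r(x):=\frac12\sum_{i<j}m_{ij}\,(x_i-x_j)^2.
\]
For any split $I$, there are $2r(I)$ edge-disjoint paths from $I$ to $I^c$, and each of them meets every separating set of edges. Hence $r(I)\leq S(I)$, with equality for $I\in T$. Equality on singletons gives
\[
r(x)=\sum_iS(\{i\})\,x_i^2-\sum_{i<j}m_{ij}\,x_ix_j,
\]
so $r$ is integral. The forms $p_T=-r$ satisfy \eqref{pT} for $b=-S$, and Lemma~\ref{Trees} applies.
\end{proof}

\subsection{Remark}
Let $G$ be a star, with $d_i$ edges joining $i$ to one unmarked center, and with $2d_i\leq\sum_jd_j$ for all $i$. Then $S(I)=\min\{\sum_{i\in I}d_i,\sum_{i\notin I}d_i\}$, and one recovers multiples of the divisors pulled back from the GIT quotients of $(\mathbb{P}^1)^n$, studied in \cite{AS}.

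For general $G$, the functions $S$ span the holographic entropy cone of \cite{Bao}. By part \textit{(iii)}, every complete curve $C\subset\Mb_{0,n}$ gives an inequality valid on that cone:
\[
\sum_{I\text{ inner}}(\delta_I\cdot C)\,S(I)\;\geq\;\sum_{i=1}^n(\psi_i\cdot C)\,S(\{i\}).
\]
When $C$ is a one-dimensional boundary stratum, this is the monogamy inequality of \cite{HHM}, for which a proof by multicommodity flows is given in \cite{Cui}.

\section{Nef divisors on $\Mb_{g,n}$}\label{Genus}

We deduce part \textit{(iv)} of the Theorem from \eqref{c1} and a criterion of Gibney, Keel, and Morrison. Let $g\geq 1$, and let $\varphi\colon\Mb_{0,g+n}\to\Mb_{g,n}$ attach a fixed one-pointed nodal curve of genus one at each of the last $g$ points. With the convention $\delta_{0,\{i\}}=-\psi_i$, consider a divisor
\[
D=u\,\lambda_{\mathrm{Hodge}}-b_{\mathrm{irr}}\,\delta_{\mathrm{irr}}-\sum b_{h,I}\,\delta_{h,I},\qquad b_{h,I}=b_{g-h,I^c}.
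\]

\begin{theorem}[{\cite[Theorems 0.3 and 2.1]{GKM}}]\label{GKMthm}
The divisor $D$ is nef if $\varphi^*D$ is nef and
\[
u-12\,b_{\mathrm{irr}}+b_{1,\emptyset}\geq0,\qquad 2\,b_{\mathrm{irr}}\geq b_{h,I}\geq0,\qquad b_{h,I}+b_{k,J}\geq b_{h+k,I\cup J}
\]
for all indices for which the terms are defined, with $I$ and $J$ disjoint.
\end{theorem}

The list in \cite{GKM} contains one further family of inequalities. It concerns curves in the image of $\varphi$, and so follows from the nefness of $\varphi^*D$.

\begin{proof}[Proof of part (iv) of the Theorem]
Take the lattice from the proof of part \textit{(i)}, with $R\geq2\max|b|$. Extend $b$ by $b(\emptyset)=b([n])=0$, so that \eqref{ab} holds for all $I\subset[n]$. For disjoint nonempty $I$ and $J$, it gives
\begin{equation}\label{Subadd}
a(I)+a(J)-a(I\cup J)=2R\,|I|\,|J|+b(I)+b(J)-b(I\cup J)\geq0.
\end{equation}
The left side is zero if $I$ or $J$ is empty.

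Now replace $L$ by $L\oplus A_1^{\oplus k}\oplus E_8^{\oplus l}$, and each $\lambda_i$ by $(\lambda_i,0,0)$. This changes none of the numbers $a(I)$, and hence does not change $\VV_0$. The two cosets of $A_1$ have conformal dimensions $0$ and $\frac14$, so each copy of $A_1$ increases $\bar a$ by $\frac18$. Each copy of $E_8$ increases the rank by $8$ and leaves $\bar a$ unchanged. Choose first $k$, and then $l$, so that
\begin{equation}\label{kl}
2\bar a\geq\max_Ia(I),\qquad \rank L\geq24\,\bar a.
\end{equation}
These choices do not depend on $g$.

Let $D$ be the right side of \eqref{c1}. Then $u=\frac12\rank L$, $b_{\mathrm{irr}}=\bar a$, and $b_{h,I}=a(I)\geq0$. The inequalities of Theorem~\ref{GKMthm} follow from \eqref{Subadd} and \eqref{kl}.

It remains to compute $\varphi^*D$. The classes $\lambda_{\mathrm{Hodge}}$ and $\delta_{\mathrm{irr}}$ pull back to zero, and $\delta_{1,\emptyset}$ has coefficient $a(\emptyset)=0$. Therefore
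\[
\varphi^*D=\sum_{i=1}^na(\{i\})\,\psi_i-\sum_Ka(K\cap[n])\,\delta_K,
\]
where $K$ runs over the inner splits of $[g+n]$. Let $\pi\colon\Mb_{0,g+n}\to\Mb_{0,n}$ forget the last $g$ points. One has
\[
\pi^*\psi_i=\psi_i-\sum_{K\cap[n]=\{i\}}\delta_K,\qquad \pi^*\delta_I=\sum_{K\cap[n]=I}\delta_K.
\]
Hence $\varphi^*D=\pi^*D(a)=\pi^*c_1(\mathcal{L})$, which is nef. Theorem~\ref{GKMthm} gives the claim for $g\geq1$, and for $g=0$ it is the hypothesis.
\end{proof}

\end{document}
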